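\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\dm}[1]{\frac{d#1}{dm}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A PATHWISE PROOF OF EXISTENCE FOR THE MASTER EQUATION OF MEAN FIELD TYPE CONTROL}
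\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bensoussan, Graber and Yam proved that the functional derivative of the value function of a mean field type control problem solves the Master equation pointwise, provided the weight $\lambda$ of the control cost is large. We give a short, self-contained proof. The optimal trajectory is constructed as a continuous function of the Brownian path, by a contraction in a supremum norm. The same contraction, applied to exact identities for increments, gives all the regularity that is needed. A single inequality gives optimality, dynamic programming and the gradient of the value function. No stochastic calculus is used. The proof needs fewer assumptions than the original one, allows degenerate noise, and gives an explicit threshold for $\lambda$.
\end{abstract}

\section{INTRODUCTION}

Classical solutions of Master equations have been constructed in several ways. P.~Cardaliaguet, F.~Delarue, J.-M.~Lasry and P.-L.~Lions \cite{CDLL} linearize the Hamilton--Jacobi/Fokker--Planck system. J.-F.~Chassagneux, D.~Crisan and F.~Delarue \cite{CCD} differentiate the flow of a forward-backward stochastic differential equation (FBSDE). J.~Jackson and A.~R.~M\'esz\'aros \cite{JM} pass to the limit in the $N$-player system. The case without noise was treated by W.~Gangbo and A.~\'Swi\k{e}ch \cite{GS}, and again by U.~Bessi \cite{Be}, through the implicit function theorem.

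This article concerns the main result of A.~Bensoussan, P.~J.~Graber and S.~C.~P.~Yam \cite[Theorem 6.2]{BGY}. For a mean field type control problem on $\R^n$ with additive noise and control cost $\frac\lambda2|v|^2$, it says that the functional derivative of the value function solves the Master equation when $\lambda$ is large. The proof lifts the problem to a Hilbert space of random fields. It builds a second G\^ateaux derivative there by weak and then strong convergence, proves an It\^o expansion in that space, and identifies the functional derivative by two envelope arguments. Four linear forward-backward systems are studied along the way. A.~Bensoussan, H.~M.~Tai and S.~C.~P.~Yam \cite{BTY} extend this method to general convex costs. The closest recent work is that of C.~Mou, J.~Zhang and J.~Zhou \cite{MZZ}, which covers much more general models in short time. It represents the Lions derivative of the decoupling field by linear McKean--Vlasov FBSDEs, reaches higher derivatives by a bootstrap, and concludes with the flow property and It\^o's formula along flows of measures.

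Our starting point is that additive noise makes $L^2$ estimates for the optimality system unnecessary. A conditional expectation on Wiener space is an integral over continuations of the path, so it preserves both continuity and pointwise bounds. We therefore solve the system at once for every path, initial point, measure and time, in a space of continuous functions. The proof then has three ingredients.
\begin{enumerate}
\item One contraction lemma produces the optimal trajectory $Y$. It also solves the linear equations satisfied \emph{exactly} by the increments of $Y$. Their solutions are continuous in both endpoints of the increment, so derivatives are obtained by making the endpoints equal.
\item The Jacobian of $Y$ is bounded pointwise. Hence $Y$ and a small multiple of its Jacobian together solve a system with almost the same Lipschitz constant. One computation for this pair gives the derivative in the measure and the mixed derivative simultaneously.
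\item One inequality, comparing costs from two initial conditions, gives optimality, dynamic programming, and the gradient of the value function in both the Hilbertian and the functional sense.
\end{enumerate}
The Bellman equation then follows from Taylor's formula. We differentiate it in the measure to reach the Master equation, as is done formally in \cite{BFY} and rigorously in \cite{BGY}.

Several of these tools are borrowed. The optimality system is the one in \cite{BGY}. The treatment of backward equations as fixed point problems involving only conditional expectations is developed by G.~Liang, T.~Lyons and Z.~Qian \cite{LLQ}. Differentiation through continuous slopes is due to Carath\'eodory (see \cite{Ku}), and its use with averaged coefficients is classical for ordinary differential equations \cite[Chapter V]{Ha}. So is the adjunction of the variational equation to the system, which is also the principle of the bootstrap in \cite{MZZ}. The inequality in item 3 is the sufficiency computation of the stochastic maximum principle, as in R.~Carmona and F.~Delarue \cite{CD}. Our contribution is to combine these tools in the supremum norm, where they suffice for the whole theorem. No result of \cite{BGY} is used. We do not discuss its separate theorems on the lifted Bellman equation and on Lipschitz estimates.

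Section \ref{sec:form} sets up the notation. Section \ref{sec:ctrl} presents the control problem and solves its optimality system. Section \ref{sec:value} contains the two key propositions, and Section \ref{sec:bell} the Bellman equation. The main theorem is stated and proved in Section \ref{sec:master}. The remaining proofs are in the Appendices.

\section{FORMALISM}\label{sec:form}

\subsection{WASSERSTEIN SPACE}

Let $\Pt$ be the space of probability measures on $\R^n$ with finite second moment, with the metric $W_2$. We write $\Law_X$ for the law of $X$, $|m|_1=\int|x|\,dm$, and $m^\theta=m+\theta(m'-m)$. Matrices and tensors carry the operator norm.

Recall that $m_j\to m$ in $\Pt$ if and only if $\int\phi\,dm_j\to\int\phi\,dm$ for every continuous $\phi$ of at most quadratic growth, and that $|x|^2$ is then uniformly integrable \cite[Definition 6.8, Theorem 6.9]{Vi}. Consequently, $\int\phi(\alpha,x)\,dm(x)$ is continuous in $(\alpha,m)$ whenever $\phi$ is continuous and $|\phi|\le C(1+|x|^2)$ locally uniformly in $\alpha$. This fact and dominated convergence justify every assertion below that an integral depends continuously on its parameters.

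\subsection{FUNCTIONAL DERIVATIVES AND SLOPES}

A functional $\Phi$ on $\Pt$ is \emph{continuously differentiable} if there is a continuous $\phi(m,x)$, bounded by $C(1+|x|^2)$ for $m$ in bounded sets, such that
\begin{equation}\label{eq:der}
\lim_{\theta\downarrow0}\frac{\Phi(m^\theta)-\Phi(m)}{\theta}=\int\phi(m,x)\,d(m'-m)(x)\qquad\forall m,m'\in\Pt .
\end{equation}
Any such $\phi$ is a \emph{version} of the functional derivative. Two versions differ by a function of $m$. As in \cite{BGY}, $\dm{\Phi}(m)(x)$ denotes the version with zero mean under $m$. It equals the limit \eqref{eq:der} for $m'=\delta_x$.

\begin{defn}
Let $\Phi(\alpha,m)$ be continuous, where $\alpha$ is a finite dimensional parameter. A \emph{slope} of $\Phi$ is a continuous function $S(\alpha,m,m',x)$, bounded by $C(1+|x|^2)$ for $(\alpha,m,m')$ in bounded sets, such that
\[
\Phi(\alpha,m')-\Phi(\alpha,m)=\int S(\alpha,m,m',x)\,d(m'-m)(x).
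\]
\end{defn}

Replacing $m'$ by $m^\theta$ shows that $S(\alpha,m,m,x)$ is a version of the derivative. Conversely, a version $\phi$ gives the slope $\int_0^1\phi(m^\theta,x)\,d\theta$. Slopes may be added, and integrated over a compact range of a parameter. Finally, suppose that $\Phi(\xi,m)$, $\xi\in\R^n$, has slope $S$, with $|\Phi|\le C(1+|\xi|^2)$ and $|S|\le C(1+|\xi|^2)(1+|x|^2)$ when the other variables stay bounded. Adding and subtracting $\int\Phi(\xi,m')\,dm(\xi)$, we see that
\begin{equation}\label{eq:product}
\int\Phi(\xi,m)\,dm(\xi)\quad\text{has the slope}\quad \Phi(x,m')+\int S(\xi,m,m',x)\,dm(\xi).
\end{equation}

\subsection{SPACE OF FIELDS}

Fix $T>0$. Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\R^n$ with $\omega(0)=0$, with the supremum norm and the Wiener measure $\PP$. A \emph{field} is a Borel function $Y_s(\omega,\xi,\alpha)$ with values in a finite dimensional normed space, which is continuous in $(\omega,\xi,\alpha)$ for each $s\in[0,T]$. Here $\xi\in\R^n$, and $\alpha$ consists of $(m,t)\in\Pt\times[0,T]$ and possibly further parameters in a metric space. Identities between fields hold at every point, with no exceptional set. Define
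\[
\E_rY(\omega)=\int_\Omega Y\big(\omega(\cdot\wedge r)+\tilde\omega-\tilde\omega(\cdot\wedge r)\big)\,d\PP(\tilde\omega),
\qquad
MY=\iint Y(\tilde\omega,\zeta)\,d\PP(\tilde\omega)\,dm(\zeta),
\]
the variables not shown being held fixed. By independence of increments, $\E_r$ is the conditional expectation given the path up to time $r$. Following \cite{BGY}, $Y_s\otimes m$ denotes the law of $Y_s(\cdot,\cdot,\alpha)$ under $\PP\times m$.

For a number $\gamma>0$, to be chosen in \eqref{eq:gamma}, we introduce the weight
\[
\varpi=a+|m|_1+\gamma(|\xi|+\|\omega\|),\qquad a=2\int_\Omega\|\omega\|\,d\PP .
\]
Since $\E_r\varpi\le\varpi+\gamma a$ and $M\varpi=a+|m|_1+\gamma(|m|_1+a/2)$, we have
\begin{equation}\label{eq:weight}
\E_r\varpi\le(1+\gamma)\varpi,\qquad M\varpi\le(1+\gamma)\varpi .
\end{equation}
Let $\cE$ be the Banach space of fields with finite norm $\sup|Y|/\varpi$. It contains the bounded fields. If $Y\in\cE$ takes values in $\R^n$, then $Y_s\otimes m\in\Pt$ is Borel in $(s,\alpha)$ and continuous in $\alpha$, as one sees by testing against continuous functions of quadratic growth.

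\section{CONTROL PROBLEM}\label{sec:ctrl}

\subsection{STATEMENT}

Fix $\lambda>0$, an arbitrary $n\times n$ matrix $\eta$, and functionals $F,F_T$ on $\Pt$. To treat running and terminal costs together, let $\rho$ be Lebesgue measure on $[0,T]$ plus a unit mass at $T$, and put $F_s=F$ for $s<T$.

Consider a filtered probability space carrying an $(\cF_s)$-Wiener process $w$. Given $X\in L^2(\cF_t;\R^n)$ and a progressively measurable, square integrable control $v$, the state and the cost are
\begin{gather*}
X^v_s=X+\int_t^sv_r\,dr+\eta(w(s)-w(t)),\\
J_t(X,v)=\frac\lambda2\,\E\int_t^T|v_s|^2ds+\int_{[t,T]}F_s(\Law_{X^v_s})\,d\rho(s).
\end{gather*}
The value function $V(m,t)$ of \cite{BGY} is the infimum of $J_t(X,v)$ when $X$ has law $m$ and $v$ is adapted to $X$ and the increments of $w$ after time $t$. Proposition \ref{prop:compare} will show that this number depends only on $(m,t)$, and does not decrease when all controls are allowed.

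\subsection{ASSUMPTIONS ON THE COST}

\begin{defn}\label{def:class}
Let $c\ge0$. A continuously differentiable functional $F$ is of class $\mathcal T_c$ if $b(y,\mu)=D\dm{F}(\mu)(y)$ exists and there is a function $k(y,z,\mu)$ such that
\begin{equation}\label{eq:k}
b(y,\mu')-b(y,\mu)=\int_0^1\!\!\int k(y,z,\mu^\theta)\,d(\mu'-\mu)(z)\,d\theta ,
\end{equation}
where $b$, $D_yb$, $D_y^2b$, $k$, $D_yk$, $D_zk$, $D_zD_yk$ are continuous and
\begin{equation}\label{eq:bounds}
|D_yb|,\quad|D_y^2b|,\quad|D_zk|,\quad|D_zD_yk|\ \le\ c .
\end{equation}
\end{defn}

The class $\mathcal S_c$ of \cite[Definition 6.1]{BGY} is contained in $\mathcal T_c$. Indeed, with $k=D_1\frac{d^2F}{dm^2}$, it requires the continuity of the same seven functions, the four bounds \eqref{eq:bounds}, and three growth bounds that we can dispense with. Identity \eqref{eq:k} is the $y$-derivative of the integral formula expressing increments of $\dm{F}(\cdot)(y)-\dm{F}(\cdot)(0)$ through $\frac{d^2F}{dm^2}$.\footnote{In \cite{BGY} the symmetric kernel $d^2F/dm^2$ is defined through second derivatives along segments. This implies the formula. As a function of the weights in a mixture of $\mu,\mu',\delta_y,\delta_0$, the functional $F$ is $C^1$, and its second derivative along lines is a continuous quadratic form. By mollification and polarization it is $C^2$ with that Hessian. Now integrate the mixed derivative in the directions $\delta_y-\delta_0$ and $\mu'-\mu$ from $\mu$ to $\mu'$.}

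\emph{From now on we assume that $F$ is of class $\mathcal T_c$, that $F_T$ is of class $\mathcal T_{c_T}$, and that}
\begin{equation}\label{eq:lambda}
\lambda>cT^2+2c_TT .
\end{equation}
We write $b_s,k_s,c_s$ for the objects attached to $F_s$, and choose $\gamma>0$ so that
\begin{equation}\label{eq:gamma}
(1+\gamma)^3q<1,\qquad\text{where}\quad q=\frac2\lambda\int_{[0,T]}s\,c_s\,d\rho(s)=\frac{cT^2+2c_TT}{\lambda}.
\end{equation}
Subtracting $k_s(y,0,\mu)$ from $k_s$, we may assume that $k_s$ vanishes at $z=0$. Then $|k_s|$ and $|D_yk_s|$ are at most $c_s|z|$, so \eqref{eq:k} can be differentiated in $y$.

\begin{lem}\label{lem:taylor}
For square integrable random vectors $X,X'$ and $y,y'\in\R^n$,
\begin{gather}
|b_s(y',\Law_{X'})-b_s(y,\Law_X)|\le c_s\big(|y'-y|+\E|X'-X|\big),\label{eq:lip}\\
\big|F_s(\Law_{X'})-F_s(\Law_X)-\E[b_s(X,\Law_X)\cdot(X'-X)]\big|\le c_s\,\E|X'-X|^2.\label{eq:taylor}
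\end{gather}
In particular $|b_s(y,\mu)|\le C(1+|y|+|\mu|_1)$, and $F_s$ is continuous and bounded on bounded sets.
\end{lem}

See Appendix \ref{app:A} for this and the other proofs of the present section.

\subsection{THE OPTIMALITY SYSTEM AS A FIXED POINT}

The backward and forward integrations are combined in the linear operator
\[
(G\beta)_s=\frac1\lambda\int_t^{s\vee t}\E_r\int_{[r,T]}\beta_\tau\,d\rho(\tau)\,dr,\qquad\beta\in\cE .
\]

\begin{lem}\label{lem:fix}
Let $\cN:\cE\to\cE$ satisfy the pointwise bound
\begin{equation}\label{eq:N}
|\cN(W')_s-\cN(W)_s|\le(1+\gamma)c_s\big(|W'_s-W_s|+M|W'_s-W_s|\big).
\end{equation}
For each $W^0\in\cE$, the equation $W=W^0-G\cN(W)$ has a unique solution in $\cE$, which is the limit of the Picard iterates. If $W^0$ is bounded and $\cN$ is linear, the solution is bounded.
\end{lem}

\begin{prop}\label{prop:Y}
There is a unique field $Y=Y_s(\omega,\xi,m,t)$ in $\cE$ such that
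\begin{equation}\label{eq:Y}
Y_s=\xi+\eta(\omega(s\vee t)-\omega(t))-(G\beta)_s,\qquad \beta_s=b_s(Y_s,\mu_s),\qquad\mu_s=Y_s\otimes m .
\end{equation}
The field $Z_s=\E_s\int_{[s,T]}\beta_\tau\,d\rho(\tau)$ belongs to $\cE$ and is continuous in $s$. For $s\ge t$, $Y_s$ and $Z_s$ depend on $\omega$ only through its increments on $[t,s]$.
\end{prop}

In particular $Z_t$ does not depend on $\omega$. We set
\begin{equation}\label{eq:p}
p(\xi,m,t)=Z_t=\int_\Omega\int_{[t,T]}\beta_s\,d\rho(s)\,d\PP .
\end{equation}
This function is continuous, and $|p|\le C(1+|\xi|+|m|_1)$.

\section{PROPERTIES OF THE VALUE FUNCTION}\label{sec:value}

The two propositions of this section show that $p$ is the gradient of $V$ and that it is smooth enough. Both are proved in Appendix \ref{app:B}.

\subsection{OPTIMALITY AND THE GRADIENT}

\begin{prop}\label{prop:compare}
Let $X\in L^2(\cF_t;\R^n)$ have law $m$. The control $\hat v_s=-\frac1\lambda Z_s(w,X,m,t)$ has state $\hat Y_s=Y_s(w,X,m,t)$ and minimizes $J_t(X,\cdot)$ among all controls. The minimum is $V(m,t)$, which is continuous in $(m,t)$. For $t\le r\le T$,
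\begin{equation}\label{eq:dpp}
V(m,t)=\int_t^r\Big(\frac\lambda2\E|\hat v_s|^2+F(\mu_s)\Big)ds+V(\mu_r,r).
\end{equation}
Moreover, there is a constant $C$ such that, for all square integrable $X,X'$,
\begin{equation}\label{eq:sub}
V(\Law_{X'},t)-V(\Law_X,t)\ge\E[p(X,\Law_X,t)\cdot(X'-X)]-C\,\E|X'-X|^2 .
\end{equation}
\end{prop}

Apply \eqref{eq:sub} to $X+\theta\Delta$ and $X+\theta'\Delta$ in both orders, where $\Delta\in L^2$, and let $\theta'\to\theta$. Since $p$ is continuous with linear growth, we obtain
\begin{equation}\label{eq:line}
\frac{d}{d\theta}V(\Law_{X+\theta\Delta},t)=\E[p(X+\theta\Delta,\Law_{X+\theta\Delta},t)\cdot\Delta].
\end{equation}

\subsection{REGULARITY OF THE GRADIENT}

\begin{prop}\label{prop:reg}
The derivative $Dp=D_\xi p$ exists, and is bounded and continuous in $(\xi,m,t)$. Both $p$ and $Dp$ have slopes, with parameter $(\xi,t)$, bounded by $C(1+|x|+|m'|_1)$.
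\end{prop}

\section{BELLMAN EQUATION}\label{sec:bell}

Define the continuous function
\begin{equation}\label{eq:H}
H(\xi,m,t)=-\frac12\tr\big(\eta\eta^*Dp(\xi,m,t)\big)+\frac1{2\lambda}|p(\xi,m,t)|^2 .
\end{equation}
The Bellman equation reads $-\partial_tV+\int H\,dm=F$, with $V(\cdot,T)=F_T$. We shall use it in integrated form.

\begin{prop}\label{prop:bell}
For all $m\in\Pt$ and $t\in[0,T]$,
\begin{equation}\label{eq:bell}
V(m,t)=F_T(m)+(T-t)F(m)-\int_t^T\!\!\int H(\xi,m,s)\,dm(\xi)\,ds .
\end{equation}
\end{prop}

This is a Taylor expansion of \eqref{eq:dpp}, carried out in Appendix \ref{app:C}.

\section{MASTER EQUATION}\label{sec:master}

\subsection{THE EQUATION}

With $A_x=-\frac12\tr(\eta\eta^*D_x^2)$, the Master equation \cite[(6.1)]{BGY} is
\begin{equation}\label{eq:master}
\left\{
\begin{aligned}
&-\frac{\partial U}{\partial t}(x,m,t)+A_xU(x,m,t)+\int A_\xi\dm{U}(\xi,m,t)(x)\,dm(\xi)+\frac1{2\lambda}|DU(x,m,t)|^2\\
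&\qquad+\frac1\lambda\int D_\xi U(\xi,m,t)\cdot D_\xi\dm{U}(\xi,m,t)(x)\,dm(\xi)=\dm{F}(m)(x),\\
&U(x,m,T)=\dm{F_T}(m)(x).
\end{aligned}\right.
\end{equation}

\begin{thm}\label{thm:main}
Let $F$ be of class $\mathcal T_c$ and $F_T$ of class $\mathcal T_{c_T}$, let $\eta$ be any $n\times n$ matrix, and let $\lambda>cT^2+2c_TT$. Then $V(\cdot,t)$ is continuously differentiable for every $t$. Let $U$ be the version of its functional derivative given by
\begin{equation}\label{eq:U}
U(x,m,t)=\dm{V}(m,t)(x)+\kappa(m,t),\qquad\kappa(m,t)=V(m,t)-F_T(m)-(T-t)F(m).
\end{equation}
Then $U$, $\partial_tU$, $DU$, $D^2U$, $\dm{U}$, $D_\xi\dm{U}$ and $D_\xi^2\dm{U}$ exist and are jointly continuous, and \eqref{eq:master} holds at every point of $\R^n\times\Pt\times[0,T]$.
\end{thm}

This contains \cite[Theorem 6.2]{BGY}, with any $\lambda_T>cT^2+2c_TT$. The assumptions made there on the lifted functionals, and the positivity of $\eta$, are not needed. The time derivative, a right derivative in \cite{BGY}, is two-sided on $(0,T)$.

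\begin{rem}[The additive constant]
A functional derivative is determined only up to a function of $(m,t)$, which \cite{BGY} does not track when differentiating the Bellman equation. Adding such a function to $U$ changes only the first term of \eqref{eq:master} and the terminal value. Thus the zero mean version $\dm{V}$, which has the same regularity as $U$, solves \eqref{eq:master} as an identity between functional derivatives, that is, up to a term independent of $x$. The choice \eqref{eq:U} is the only one that removes this term, and some correction is necessary. For instance, if $F=0$ and $F_T(m)=\int e\cdot x\,dm$, then $\dm{V}=e\cdot x-F_T(m)$, which leaves the residual $|e|^2/(2\lambda)$.
\end{rem}

\begin{rem}[The threshold]
For $c=0$ the condition on $\lambda$ cannot be weakened in our class. The functional $F_T(m)=-\frac{c_T}2\big(\int|x|^2dm+|\bar m|^2\big)$, where $\bar m=\int x\,dm$, is of class $\mathcal T_{c_T}$. With $F=0$ and $t=0$, a constant control $v$ costs $\frac\lambda2T|v|^2-c_T|\bar m+Tv|^2$ plus a constant. Hence $V(m,0)=-\infty$ if $\lambda\le2c_TT$ and $\bar m\ne0$.
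\end{rem}

\subsection{EXISTENCE OF A SOLUTION}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. Differentiating the Bellman equation.} Let $S_p$ and $S_{Dp}$ be the slopes given by Proposition \ref{prop:reg}. Then $H$ has the slope
\[
-\frac12\tr(\eta\eta^*S_{Dp})+\frac1{2\lambda}\big(p(\xi,m,t)+p(\xi,m',t)\big)\cdot S_p .
\]
For $m,m'$ in bounded sets it is at most $C(1+|\xi|)(1+|x|)$, and $|H|\le C(1+|\xi|^2)$. Setting $m'=m$ and subtracting the mean in $x$, we get
\begin{equation}\label{eq:dH}
\dm{H}=-\frac12\tr\Big(\eta\eta^*\dm{(Dp)}\Big)+\frac1\lambda\,p\cdot\dm{p}.
\end{equation}
By \eqref{eq:bell} and \eqref{eq:product}, $V$ has a slope, and one version of its derivative is
\begin{multline}\label{eq:Uint}
U(x,m,t)=\dm{F_T}(m)(x)+(T-t)\dm{F}(m)(x)\\
-\int_t^T\Big(H(x,m,s)+\int\dm{H}(\xi,m,s)(x)\,dm(\xi)\Big)ds .
\end{multline}
Its mean under $m$ is $-\int_t^T\!\int H\,dm\,ds$, which equals $\kappa$ by \eqref{eq:bell}. So it is the version \eqref{eq:U}. The integrand in \eqref{eq:Uint} is continuous in $(x,m,s)$. Hence $U$ and $\partial_tU$ are continuous, the terminal condition holds, and
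\begin{equation}\label{eq:almost}
-\partial_tU(x,m,t)+H(x,m,t)+\int\dm{H}(\xi,m,t)(x)\,dm(\xi)=\dm{F}(m)(x).
\end{equation}
It remains to express $H$ and $\dm{H}$ in terms of $U$.

\emph{Step 2. Derivatives in $x$.} Let $(X,X')$ equal $(x,x')$ with probability $\theta$. On the complementary event, let $X=X'$ with conditional law $m$. Then \eqref{eq:sub} reads
\begin{multline*}
V(m+\theta(\delta_{x'}-m),t)-V(m+\theta(\delta_x-m),t)\\
\ge\theta\,p\big(x,m+\theta(\delta_x-m),t\big)\cdot(x'-x)-C\theta|x'-x|^2 .
\end{multline*}
Dividing by $\theta$ and letting $\theta\downarrow0$, we find
\[
U(x',m,t)-U(x,m,t)\ge p(x,m,t)\cdot(x'-x)-C|x'-x|^2 .
\]
The same holds with $x$ and $x'$ exchanged, and $p$ is continuous. Therefore $DU=p$ and $D^2U=Dp$.

\emph{Step 3. Derivatives in $m$.} Since $DU=p$ and $\int U\,dm=\kappa$,
\[
U(\xi,m,t)=\kappa(m,t)+\int\!\!\int_0^1p(y+\theta(\xi-y),m,t)\cdot(\xi-y)\,d\theta\,dm(y).
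\]
The function $\kappa$ has a slope because $V$, $F$ and $F_T$ do. By \eqref{eq:product}, $U$ has a slope as well, so $\dm{U}$ exists and is continuous. Now apply $\frac{d}{dm}$ to the identities
\[
U(\xi+e)-U(\xi)=\int_0^1p(\xi+\theta e)\cdot e\,d\theta,\qquad p(\xi+e)-p(\xi)=\int_0^1Dp(\xi+\theta e)\,e\,d\theta ,
\]
in which $(m,t)$ is omitted. As $\dm{p}$ and $\dm{(Dp)}$ are continuous, this gives
\[
D_\xi\dm{U}=\dm{p},\qquad D_\xi^2\dm{U}=\dm{(Dp)} .
\]
Thus \eqref{eq:H} and \eqref{eq:dH} become
\[
H=A_\xi U+\frac1{2\lambda}|D_\xi U|^2,\qquad\dm{H}=A_\xi\dm{U}+\frac1\lambda D_\xi U\cdot D_\xi\dm{U},
\]
and \eqref{eq:almost} is the Master equation.
\end{proof}

\appendix

\section{PROOFS FROM SECTION \ref{sec:ctrl}}\label{app:A}

\subsection{PROOF OF LEMMA \ref{lem:taylor}}

Put $\mu=\Law_X$, $\mu'=\Law_{X'}$ and $\Delta=X'-X$. Apply \eqref{eq:k} to $\mu$ and $\mu^\theta$. Since $\mu^\theta-\mu=\theta(\mu'-\mu)$ and $|D_zk_s|,|D_yb_s|\le c_s$, we get
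\[
|b_s(y',\mu^\theta)-b_s(y,\mu)|\le c_s\big(|y'-y|+\theta\,\E|\Delta|\big).
\]
For $\theta=1$ this is \eqref{eq:lip}. Next,
\begin{align*}
F_s(\mu')-F_s(\mu)&=\int_0^1\E\Big[\dm{F_s}(\mu^\theta)(X')-\dm{F_s}(\mu^\theta)(X)\Big]d\theta\\
&=\int_0^1\!\!\int_0^1\E[b_s(X+\sigma\Delta,\mu^\theta)\cdot\Delta]\,d\sigma\,d\theta .
\end{align*}
Replacing $b_s(X+\sigma\Delta,\mu^\theta)$ by $b_s(X,\mu)$ changes this by at most $\frac{c_s}2\E|\Delta|^2+\frac{c_s}2(\E|\Delta|)^2$, which gives \eqref{eq:taylor}. \hfill$\blacksquare$

\subsection{PROOF OF LEMMA \ref{lem:fix}}

The operator $G$ maps $\cE$ into itself, by \eqref{eq:weight} and dominated convergence. If $|W'-W|\le d\varpi$ for a number $d$, then \eqref{eq:N} and \eqref{eq:weight} give $|\cN(W')_\tau-\cN(W)_\tau|\le2(1+\gamma)^2c_\tau\,d\varpi$. Hence
\[
|G\cN(W')-G\cN(W)|\le(1+\gamma)^3\Big(\frac2\lambda\int_0^T\!\!\int_{[r,T]}c_\tau\,d\rho(\tau)\,dr\Big)d\varpi=(1+\gamma)^3q\,d\varpi .
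\]
By \eqref{eq:gamma}, Banach's fixed point theorem applies. If $\cN$ is linear, it preserves bounded fields by \eqref{eq:N}. The constant weight $1$ also satisfies \eqref{eq:weight}, so the same argument then gives a bounded solution when $W^0$ is bounded. \hfill$\blacksquare$

\subsection{PROOF OF PROPOSITION \ref{prop:Y}}

By \eqref{eq:lip}, the map $\cN(Y)_s=b_s(Y_s,Y_s\otimes m)$ sends $\cE$ to $\cE$ and satisfies \eqref{eq:N}. Lemma \ref{lem:fix} gives $Y$. The bound on $Z$ follows from \eqref{eq:weight}. The path $\omega(\cdot\wedge s)+\tilde\omega-\tilde\omega(\cdot\wedge s)$ is continuous in $(s,\omega)$, so $Z$ is continuous by dominated convergence.

If a function of $\omega$ depends only on the increments after $t$, then its image under $\E_r$, $r\ge t$, depends only on the increments on $[t,r]$. By induction, the last assertion of the proposition holds for each Picard iterate starting from $0$. It therefore holds for $Y$, and then for $Z$. \hfill$\blacksquare$

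\section{PROOFS FROM SECTION \ref{sec:value}}\label{app:B}

\subsection{PROOF OF PROPOSITION \ref{prop:compare}}

Let $\hat Y,\hat Z,\hat\beta$ be the fields $Y,Z,\beta$ evaluated at $(w,X,m,t)$. By Proposition \ref{prop:Y}, $\hat v=-\hat Z/\lambda$ is continuous, square integrable, and adapted to $X$ and the increments of $w$ after $t$. Its state is $\hat Y$, by \eqref{eq:Y}. The increments of $w$ after any time $s$ are independent of $\cF_s$. Hence, for $s\ge t$,
\[
\Law_{\hat Y_s}=\mu_s,\qquad\hat Z_s=\E\Big[\int_{[s,T]}\hat\beta_\tau\,d\rho(\tau)\,\Big|\,\cF_s\Big].
\]
Take any $X'\in L^2(\cF_t;\R^n)$ and any control $v=\hat v+u$, and write $\|u\|^2=\E\int_t^T|u_r|^2dr$. The corresponding state is $\hat Y_s+\Delta_s$, where $\Delta_s=X'-X+\int_t^su_r\,dr$. By \eqref{eq:taylor},
\[
J_t(X',v)-J_t(X,\hat v)\ge\frac\lambda2\|u\|^2-\E\int_t^T\hat Z_r\cdot u_r\,dr+\int_{[t,T]}\Big(\E[\hat\beta_s\cdot\Delta_s]-c_s\E|\Delta_s|^2\Big)d\rho(s).
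\]
Fubini's theorem and conditioning give
\[
\int_{[t,T]}\E[\hat\beta_s\cdot\Delta_s]\,d\rho(s)=\E[p(X,m,t)\cdot(X'-X)]+\E\int_t^T\hat Z_r\cdot u_r\,dr ,
\]
so the terms linear in $u$ cancel. Also $\E|\Delta_s|^2\le(1+\gamma)s\|u\|^2+(1+\gamma^{-1})\E|X'-X|^2$. The total coefficient of $\|u\|^2$ is thus at least $\frac\lambda2(1-(1+\gamma)q)>0$, and we conclude that
\begin{equation}\label{eq:key}
J_t(X',v)\ge J_t(X,\hat v)+\E[p(X,m,t)\cdot(X'-X)]-C\,\E|X'-X|^2,
\end{equation}
with $C=(1+\gamma^{-1})(cT+c_T)$.

Taking $X'=X$ shows that $\hat v$ is optimal among all controls. It belongs to the smaller class that defines $V$, so
\[
V(m,t)=J_t(X,\hat v)=\frac1{2\lambda}\int_t^TM|Z_s|^2\,ds+\int_{[t,T]}F_s(\mu_s)\,d\rho(s).
\]
This is a continuous function of $(m,t)$ alone. Minimizing over $v$ in \eqref{eq:key} gives \eqref{eq:sub}, since any pair $(X,X')$ can be realized at time $0$ together with an independent Wiener process. Finally, the restriction of $\hat v$ to $[r,T]$ minimizes $J_r(\hat Y_r,\cdot)$, because otherwise we could improve $\hat v$ on that interval. Its cost is therefore $V(\mu_r,r)$, which is \eqref{eq:dpp}. \hfill$\blacksquare$

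\subsection{PROOF OF PROPOSITION \ref{prop:reg}}

\emph{Step 1. Increments in $\xi$.} Take $e\in\R^n$, $|e|\le1$, as an additional parameter, and let $\Delta=Y(\xi+e)-Y(\xi)\in\cE$. Since $\mu_s$ does not depend on $\xi$, \eqref{eq:Y} gives
\[
\Delta=e-G(Q\Delta),\qquad Q_s=\int_0^1D_yb_s(Y_s+\theta\Delta_s,\mu_s)\,d\theta .
\]
Here $Q$ is a field and $|Q_s|\le c_s$. By Lemma \ref{lem:fix}, there is a bounded matrix field $\Gamma$ with $\Gamma=I-G(Q\Gamma)$, and $\Delta=\Gamma e$ by uniqueness. Being a field, $\Gamma$ is continuous in $e$. Hence $DY=D_\xi Y$ exists and equals $\Gamma|_{e=0}$. It is a bounded field, and
\begin{equation}\label{eq:DY}
DY=I-G\big(D_yb(Y,\mu)\,DY\big).
\end{equation}
Differentiating \eqref{eq:p} under the integral sign, we see that $Dp$ exists and is bounded and continuous.

\medskip
\emph{Step 2. The system for $Y$ and its Jacobian.} Now fix $e\in\R^n$ so small that $|DY\,e|\le\gamma$ everywhere. For $\by=(y,j)$ in the convex set $\{|j|\le\gamma\}$ of the Euclidean space $\R^{2n}$, put
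\[
\bb_s(\by,\mu)=\big(b_s,\,D_yb_s\,j\big)(y,\mu),\qquad\bk_s(\by,z,\mu)=\big(k_s,\,D_yk_s\,j\big)(y,z,\mu).
\]
Identity \eqref{eq:k} and its $y$-derivative say that \eqref{eq:k} holds for $\bb_s,\bk_s$. The derivatives $D_\by\bb_s$ and $D_z\bk_s$ are continuous, and \eqref{eq:bounds} gives
\begin{equation}\label{eq:bold}
|D_\by\bb_s|\le(1+\gamma)c_s,\qquad|D_z\bk_s|\le(1+\gamma)c_s,\qquad|\bk_s|\le(1+\gamma)c_s|z| .
\end{equation}
Let $\bY=(Y,DY\,e)$ and $\bbeta_s=\bb_s(\bY_s,\mu_s)$. By \eqref{eq:Y}, \eqref{eq:DY} and \eqref{eq:p},
\begin{equation}\label{eq:pair}
\bY+G\bbeta\ \text{ does not depend on }m,\qquad(p,Dp\,e)=\int_\Omega\int_{[t,T]}\bbeta_s\,d\rho(s)\,d\PP .
\end{equation}

\medskip
\emph{Step 3. Increments in $m$.} Take $m'\in\Pt$ and $x\in\R^n$ as additional parameters. A prime denotes evaluation at $m'$ in place of $m$. We omit the index $s$, so that $\mu=Y\otimes m$ and $\mu'=Y'\otimes m'$. At a given $(\omega,\xi)$, set
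\[
B=\int_0^1D_\by\bb\big(\bY+\theta(\bY'-\bY),\mu\big)\,d\theta,\qquad K(z)=\int_0^1\bk(\bY',z,\mu^\theta)\,d\theta .
\]
Then $\bbeta'-\bbeta=B(\bY'-\bY)+\int K\,d(\mu'-\mu)$. We split $\mu'-\mu$ into $Y'\otimes m-Y\otimes m$, which moves the particles, and $Y'\otimes m'-Y'\otimes m$, which changes their weights. This gives the exact identity
\begin{equation}\label{eq:exact}
\bbeta'-\bbeta=L(\bY'-\bY)+\int R(x)\,d(m'-m)(x),
\end{equation}
where, for a field $W=(W_1,W_2)$ with values in $\R^n\times\R^n$,
\begin{align*}
LW&=BW+\iint\Big(\int_0^1DK\big((Y+\sigma(Y'-Y))(\tilde\omega,\zeta)\big)\,d\sigma\Big)W_1(\tilde\omega,\zeta)\,d\PP(\tilde\omega)\,dm(\zeta),\\
R(x)&=\int_\Omega K\big(Y'(\tilde\omega,x)\big)\,d\PP(\tilde\omega).
\end{align*}
For each $s$, the coefficients of $L$ are continuous in all the other variables. By \eqref{eq:bold} they are bounded by $(1+\gamma)c_s$. So $L$ is a linear map of $\cE$ into itself that satisfies \eqref{eq:N}. Likewise $R$ is a field, and $|R|\le C\ell$ with $\ell=1+|x|+|m'|_1$, because $Y\in\cE$.

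Multiplication by $\ell$ commutes with $G$ and $L$. Lemma \ref{lem:fix}, applied with the bounded datum $-G(R/\ell)$, therefore provides a field $W(x)$ with
\[
W=-G(LW+R),\qquad|W|\le C\ell .
\]
Fix $m'$ and integrate this equation in $x$ against $m'-m$. The operators $G$ and $L$ do not involve $x$, so $\int W(x)\,d(m'-m)(x)$ is a solution in $\cE$ of
\[
\Delta=-G\Big(L\Delta+\int R(x)\,d(m'-m)(x)\Big).
\]
By \eqref{eq:pair} and \eqref{eq:exact}, so is $\bY'-\bY$. The two coincide by Lemma \ref{lem:fix}, and \eqref{eq:exact} becomes
\[
\bbeta'-\bbeta=\int(LW+R)(x)\,d(m'-m)(x).
\]
The function $\int_\Omega\int_{[t,T]}(LW+R)\,d\rho\,d\PP$ is continuous in $(\xi,t,m,m',x)$ and bounded by $C\ell$. By \eqref{eq:pair}, it is a slope of $(p,Dp\,e)$. We conclude by letting $e$ run through small multiples of the basis vectors. \hfill$\blacksquare$

\section{PROOF FROM SECTION \ref{sec:bell}}\label{app:C}

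\subsection{PROOF OF PROPOSITION \ref{prop:bell}}

Fix $m$ and $t<T$, and keep the notation of Proposition \ref{prop:compare}. For small $h>0$ write
\[
\Delta=\hat Y_{t+h}-X=h\bar v+\sqrt h\,\eta N,\qquad\bar v=\frac1h\int_t^{t+h}\hat v_s\,ds,\qquad N=\frac{w(t+h)-w(t)}{\sqrt h}.
\]
The vector $N$ is standard Gaussian and independent of $X$. As $Z\in\cE$ is continuous in $s$, we have $\hat v_s\to-p(X,m,t)/\lambda$ in $L^2$ when $s\downarrow t$. So $\bar v$ has the same limit as $h\downarrow0$, and $\Delta\to0$ in $L^2$.

Let $p_\theta=p(\cdot,\Law_{X+\theta\Delta},t+h)$. This function is deterministic, so $\E[p_\theta(X)\cdot\eta N]=0$. Use \eqref{eq:dpp} with $r=t+h$, then \eqref{eq:line} at time $t+h$, and expand $p_\theta$ around $X$. This yields
\begin{multline*}
\frac{V(m,t)-V(m,t+h)}h=\frac1h\int_t^{t+h}\Big(\frac\lambda2\E|\hat v_s|^2+F(\mu_s)\Big)ds+\int_0^1\E[p_\theta(X)\cdot\bar v]\,d\theta\\
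+\int_0^1\!\!\int_0^1\theta\,\E\Big[Dp_\theta(X+\sigma\theta\Delta)\frac\Delta{\sqrt h}\cdot\frac\Delta{\sqrt h}\Big]d\sigma\,d\theta .
\end{multline*}
As $h\downarrow0$, the first term tends to $\frac1{2\lambda}\int|p|^2dm+F(m)$, and the second to $-\frac1\lambda\int|p|^2dm$. In the third we may replace $\Delta/\sqrt h$ by $\eta N$, because their difference tends to $0$ in $L^2$ and $Dp$ is bounded. We may then replace $Dp_\theta(X+\sigma\theta\Delta)$ by $Dp(X,m,t)$. Indeed, their difference is bounded and tends to $0$ in probability, hence in $L^2$, while $\E|N|^4$ does not depend on $h$. By independence, the third term tends to $\frac12\int\tr(\eta\eta^*Dp)\,dm$.

Thus the continuous function $V(m,\cdot)$ has the right derivative $\int H(\xi,m,t)\,dm(\xi)-F(m)$ on $[0,T)$. This expression is continuous on $[0,T]$, so $V(m,\cdot)$ is of class $C^1$. Integrating from $t$ to $T$ and using $V(m,T)=F_T(m)$ gives \eqref{eq:bell}. \hfill$\blacksquare$

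\end{document}
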